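\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\ve}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\cK}{\mathcal K}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Multitype multilevel selection systems:\\ exact phase transitions and periodic solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Populations of demes with genetic drift, migration and selection at two levels are studied. For two types and a deterministic mean-field population, the dominant level of selection is known to change at a critical value found by Kimura. We prove that the same value is exact for any finite number of levels of altruism, in the presence of deme resampling, on every finite symmetric network of demes, and on $\Z^d$. Selection is not assumed to be weak. The result follows from a fixation theorem which also covers nonlinear and state-dependent fitness. At the critical value we obtain an exact formula for the two type fixation probability. Finally we show that convergence to equilibrium under positive mutation rates fails for three types: even with linear fitness at both levels there are periodic solutions.
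\end{abstract}

\noindent{\bf Keywords:} Multilevel selection, two level Fleming--Viot process, Kimura's condition, Hopf bifurcation.

\noindent{\bf AMS Subject Classification:} 60J70, 60K35, 92D25.

\tableofcontents

\section{Introduction}

In a population divided into demes, a trait can harm its carrier and help the deme. Selection within demes (level I) and selection between demes (level II) then act in opposite directions. We determine which of them prevails in a class of multitype, random and spatial systems. First we recall what is known.

\subsection{Historical remarks on Kimura's condition}

Kimura (1983) \cite{K} described infinitely many demes of altruists and non-altruists by a nonlinear diffusion equation. Let $s_1,s_2$ be the intensities of selection at the two levels, $c$ the migration rate and $\gamma_1$ the resampling rate within demes. His condition for the altruists to prevail is
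\begin{equation}\label{kim}
s_2>s_2^*:=\frac{2cs_1}{\gamma_1}.
\end{equation}
Shimakura (1985) \cite{Sm} proved existence and uniqueness for the equation, and Shiga (1987) \cite{Sh} extended this to several types. Ogura and Shimakura (1987) \cite{OS} studied the stationary solutions of the two type equation, their stability and the long-time behaviour. Fontanari and Serva (2014) \cite[\S3]{FS} gave a short derivation of (\ref{kim}) from the fact that an exponential moment of the frequency of altruists is monotone in time. That functional is our starting point.

For several alleles, Lessard (2009) \cite{Le} derived inclusive fitness formulas in a limit where selection is slow compared with migration and local drift. Luo and Mattingly (2017) \cite{LM} studied a different transition, in a two type model without migration.

\subsection{Multilevel measure-valued processes}

Dawson (2015) \cite{D} placed Kimura's equation in a family of multitype models, which includes finite systems of demes and two level Fleming--Viot processes with deme resampling rate $\gamma_2$. His phase transition theorem \cite[Theorem 6, \S4.2.1]{D} concerns two types, linear fitness, mean-field interaction and $\gamma_2=0$. It asserts that without mutation a critical value of $s_2$ separates the two regimes, and that with positive mutation rates the system converges to a unique equilibrium. He notes that the classical methods reach neither more than two types nor $\gamma_2>0$. (Condition (\ref{kim}) is quoted there without the factor 2, which is needed in the normalisation (\ref{G0}).)

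\subsection{Outline of the paper}

Section 2 defines the models. Section 3 contains two tools: an inequality for a pair of demes, which does not depend on the geometry, and an invasion lemma, which identifies the winner among many types.

Section 4 contains the main results. Theorem \ref{main} extends the phase transition to any finite number of types, to nonlinear and state-dependent fitness, to $\gamma_2>0$, and to finite and spatial systems. Theorem \ref{crit} shows that for linear fitness the critical value is (\ref{kim}) in all of these systems. The threshold for the deterministic linear two type equation is due to the authors cited above. To our knowledge the other cases are new.

Section 5 shows that the assertion about mutation has no such extension: Theorem \ref{cycle} gives periodic solutions with three types.

\section{Multitype models with two levels of selection}

\subsection{The diffusion in a single deme}

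The types are $1,\dots,K$ with $K\ge2$. The state of a deme is a point $x$ of the simplex $\Delta$ with vertices $e_1,\dots,e_K$. Throughout, $c,\gamma_1>0$ and $s_1,s_2\ge0$. The level I fitness $V_1(i,x)$ and the level II fitness $V_2(x)\ge0$ are Lipschitz in $x$. For $f\in C^2(\Delta)$ let
\begin{align}\label{G0}
G^0f={}&\frac{\gamma_1}2\sum_{i,j}x_i(\delta_{ij}-x_j)\partial_i\partial_jf
+s_1\sum_{i,j}x_ix_j\big(V_1(i,x)-V_1(j,x)\big)\partial_if\\
&+\sum_{i,j}m_{ij}x_i(\partial_j-\partial_i)f.\notag
\end{align}
\emph{The mutation rates $m_{ij}$ are zero until Section 5.} The letter $C$ denotes constants whose value may change.

\subsection{The two level Fleming--Viot process}

This is a continuous process $\Xi_t$ of probability measures on $\Delta$. We write $\Xi_t(f)$ for the integral of $f$ and $p(t)=\int x\,\Xi_t(dx)$. For each $f\in C^2(\Delta)$,
\begin{equation}\label{MP}
\Xi_t(f)-\int_0^t\Xi_s\Big(G^0f+c(p(s)-x)\cdot\nabla f+s_2\big(V_2-\Xi_s(V_2)\big)f\Big)ds
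\end{equation}
is a martingale with quadratic variation $\gamma_2\int_0^t\Var_{\Xi_s}(f)\,ds$. For $\gamma_2=0$ this is the multitype Kimura equation, and we write $\nu_t$ for $\Xi_t$.

\subsection{Finite and spatial systems of demes}

Let $S$ be either a finite set with at least two elements or $\Z^d$. Let $q$ be a symmetric irreducible stochastic matrix on $S$. On $\Z^d$ we take $q$ translation invariant and of finite range. Fix $\gamma_0\ge0$. For $X=(x_\xi)_{\xi\in S}\in\Delta^S$ and $C^2$ functions $F$ of finitely many demes let
\begin{align*}
G^SF={}&\sum_\xi G^0_\xi F+c\sum_{\xi,\eta}q(\xi,\eta)(x_\eta-x_\xi)\cdot\nabla_\xi F\\
&+\sum_{\xi,\eta}q(\xi,\eta)\big(\gamma_0+s_2V_2(x_\eta)\big)\big[F(X^{\eta\to\xi})-F(X)\big],
\end{align*}
where $X^{\eta\to\xi}$ is $X$ with $x_\xi$ replaced by $x_\eta$. The system of $N_2$ demes in \cite{D} is the case $q\equiv1/N_2$, $\gamma_0=N_2\gamma_2/2$.

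Our results hold for every (c\`adl\`ag) solution of these martingale problems, so uniqueness is not needed. Initial states are nonrandom unless stated otherwise.

\subsection{Fitness functions}

Type $i$ carries a trait value $\phi_i$, with $\phi_1<\dots<\phi_K$. Except in Lemma \ref{inv} and Corollary \ref{add}, the fitness of a deme is a Lipschitz function of its mean trait: $V_2(x)=B(\phi\cdot x)$. The \emph{marginal costs} and \emph{marginal benefits} are
\[
\alpha_{ij}(x)=\frac{V_1(i,x)-V_1(j,x)}{\phi_j-\phi_i}\quad(i<j),\qquad
\frac{B(y')-B(y)}{y'-y}\quad(\phi_1\le y<y'\le\phi_K).
\]
They may have either sign. Let $\alpha_-,\alpha_+$ be the infimum and supremum of the costs, and $\beta_-,\beta_+$ those of the benefits. Our two conditions are
\[
\text{(I)}\quad\gamma_1s_2\beta_+<2cs_1\alpha_-,\qquad\qquad
\text{(II)}\quad\gamma_1s_2\beta_->2cs_1\alpha_+ .
\]
Replacing $\phi$ by $-\phi$ and reversing the order of the types interchanges them.

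\begin{example}[Linear fitness]\label{lin}
Let $\phi_1\ge0$, $V_1(i)=-\phi_i$ and $V_2(x)=\phi\cdot x$. Then (I) is $s_2<s_2^*$ and (II) is $s_2>s_2^*$. Up to relabelling, the model of \cite[Theorem 6]{D} is $K=2$, $\phi=(0,1)$.
\end{example}

\begin{example}[Additive fitness]
Let $V_2(x)=\phi\cdot x$ and let the $V_1(i)$ be arbitrary constants. Then (II) says that the index
\begin{equation}\label{W}
W_i=\gamma_1s_2\phi_i+2cs_1V_1(i)
\end{equation}
is strictly increasing in $i$, and (I) says that it is strictly decreasing.
\end{example}

\section{Exponential functionals}

\subsection{An inequality for two demes}

Let $\rho(x,x')=1-x\cdot x'$ be the probability that independent samples from $x$ and $x'$ differ. Then $\rho(x,x)\le2\rho(x,x')$ and $\sum_i|x_i-x_i'|\le2\rho(x,x')$. Moreover $\rho(x,x')=0$ only if $x=x'$ is a vertex. For $f\in C^2(\Delta)$ put
\[
R_f(x,x')=G^0f(x)+c(x'-x)\cdot\nabla f(x)+s_2V_2(x')\big(f(x')-f(x)\big).
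\]
The drift in (\ref{MP}) equals $\iint R_f\,d\Xi_s\,d\Xi_s$. Since $|G^0f(x)|\le C\rho(x,x)$, we have
\begin{equation}\label{Rb}
|R_f|\le C\rho .
\end{equation}
For $\theta\ne0$ let $\psi_\theta(y)=(e^{\theta y}-1)/\theta$, which is increasing in $y$, and let $f_\theta(x)=\psi_\theta(\phi\cdot x)$.

\begin{lemma}\label{pair}
Assume (II), and choose $\theta\ne0$ with $2s_1\alpha_+/\gamma_1<\theta<s_2\beta_-/c$. There is $\delta>0$ such that $f=f_\theta$ satisfies
\[
R_f(x,x')+R_f(x',x)\ge\delta\rho(x,x')\qquad(x,x'\in\Delta).
\]
\end{lemma}

\begin{proof}
Write $y=\phi\cdot x$ and $y'=\phi\cdot x'$. For every $\theta\neq0$ we have $\nabla f=e^{\theta y}\phi=(1+\theta f)\phi$, and therefore
\begin{align}
G^0f(x)&=e^{\theta y}\sum_{i<j}x_ix_j(\phi_j-\phi_i)^2\Big(\frac{\gamma_1\theta}2-s_1\alpha_{ij}(x)\Big),\label{id1}\\
R_f(x,x')+R_f(x',x)&=G^0f(x)+G^0f(x')\notag\\
&\quad+\big(f(x)-f(x')\big)\big[s_2(B(y)-B(y'))-c\theta(y-y')\big].\label{id2}
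\end{align}
Let $v(x)=\sum_{i<j}x_ix_j(\phi_j-\phi_i)^2$ be the variance of the trait in $x$. For our $\theta$, (\ref{id2}) is at least a positive multiple of
\begin{equation}\label{var}
v(x)+v(x')+(y-y')^2=\sum_{i,j}x_ix_j'(\phi_i-\phi_j)^2\ge\min_{i\ne j}(\phi_i-\phi_j)^2\,\rho(x,x').
\end{equation}
This proves the lemma.
\end{proof}

\subsection{Invasion of a monomorphic population}

Lemma \ref{pair} will show that a single type takes over. For $K\ge3$ it does not exclude an intermediate type. The difficulty is that a rare superior type may share its demes with inferior types. The next lemma deals with this.

\begin{lemma}\label{inv}
Let $\gamma_2=0$, $i\ne j$ and $x^r=(1-r)e_i+re_j$. Suppose that for some $\vartheta\ne0$, some $\epsilon>0$ and all $r\in[0,1]$,
\[
s_1\big(V_1(i,x^r)-V_1(j,x^r)\big)\le\frac{\gamma_1\vartheta}2-\epsilon,\qquad
s_2\big(V_2(x^r)-V_2(e_i)\big)\ge(c\vartheta+\epsilon)r .
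\]
If $p_j(0)>0$, then $p(t)$ does not converge to $e_i$.
\end{lemma}

\begin{proof}
Put $r=x_j$, $\sigma=x_i+x_j$, $z=1-\sigma$ and $\psi=\psi_\vartheta$. For an integer $N\ge2$ let $F=\psi(r)\sigma^N$ and
\[
AF=G^0F+c(e_i-x)\cdot\nabla F+s_2\big(V_2(x)-V_2(e_i)\big)F .
\]
We bound the terms of $AF$ from below, with constants independent of $N$. We use $|x-x^r|\le 2z$, $r\psi'\le C\psi$, $\psi'=1+\vartheta\psi$ and $\psi''=\vartheta\psi'$.

\begin{itemize}
\item Resampling contributes $\gamma_1/2$ times
\[
r(1-r)\psi''\sigma^N+2Nrz\psi'\sigma^{N-1}+N(N-1)z\psi\sigma^{N-1}
\ge\vartheta r(1-r)\psi'\sigma^N+N(N-1)zF .
\]
\item Level I selection gives $r$ a drift at least $(\epsilon-\gamma_1\vartheta/2)r(1-r)-Crz$, and gives $\sigma$ a drift at least $-C\sigma z$.
\item Migration increases $\sigma$, so it contributes at least $-cr(1+\vartheta\psi)\sigma^N$.
\item Level II selection contributes at least $((c\vartheta+\epsilon)r-Cz)F$.
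\end{itemize}
Adding these gives
\[
AF\ge r\sigma^N\big[\epsilon(1-r)\psi'+\epsilon\psi-c\big]+zF\Big[\frac{\gamma_1}2N(N-1)-CN\Big].
\]
Fix $N$ so that the last bracket is nonnegative. The function $(1-r)\psi'+\psi$ is positive on $[0,1]$, and $\sigma\le1$. Hence $AF\ge(\epsilon'-c)x_j$ for some $\epsilon'\in(0,c]$.

Suppose that $p(t)\to e_i$, so that $\nu_t\to\delta_{e_i}$. By (\ref{MP}),
\[
\frac d{dt}\nu_t(F)=\nu_t(AF)+c\sum_{k\ne i}p_k\,\nu_t\big((\partial_k-\partial_i)F\big)+s_2\big(V_2(e_i)-\nu_t(V_2)\big)\nu_t(F).
\]
The function $(\partial_j-\partial_i)F=\psi'\sigma^N$ equals $1$ at $e_i$, so the term $k=j$ is $(c+o(1))p_j$. The functions $F$ and $(\partial_k-\partial_i)F$, $k\ne i,j$, are $O(x_j)$, so the other terms after the first are $o(p_j)$. Thus
\[
\frac d{dt}\nu_t(F)\ge(\epsilon'-o(1))\,p_j(t),
\]
and $\nu_t(F)$ is eventually nondecreasing. It is also positive, because $|\dot p_j|\le Cp_j$ keeps $p_j$ positive. This contradicts $\nu_t(F)\to F(e_i)=0$.
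\end{proof}

\section{Long-time behaviour of multitype systems without mutation}

We say that type $Y$ \emph{takes over} if $p(t)\to e_Y$ or, for a system on $S$, if $x_\xi(t)\to e_Y$ for every $\xi$.

\subsection{Phase transitions}

\begin{theorem}\label{main}
Assume (II).

\noindent(a) \emph{Deterministic systems.} If $\gamma_2=0$ and $p_K(0)>0$, then $p_K(t)\to1$ exponentially fast.

\noindent(b) \emph{Level II randomness.} If $\gamma_2>0$, then almost surely a random type $Y$ takes over. For fixed $\Xi_0$ with $p_K(0)>0$, we have $P(Y=K)\to1$ as $\gamma_2\to0$.

\noindent(c) \emph{Finite and spatial systems.} On $S$, almost surely a random type $Y$ takes over. If $S=\Z^d$ and the $x_\xi(0)$ are i.i.d.\ with $E\,x_{\xi,K}(0)>0$, then $Y=K$ almost surely.

\noindent(d) \emph{Two types.} If $K=2$, there is $\kappa>0$, independent of $\gamma_2,\gamma_0,S,q$ and the initial state, such that in (b) and (c) respectively
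\[
P(Y\ne K)\le\exp\Big(-\frac{\kappa\,p_K(0)}{\gamma_2}\Big),\qquad
P(Y\ne K)\le\exp\Big(-\frac\kappa{1+\gamma_0}\sum_\xi x_{\xi,K}(0)\Big).
\]
Under (I) the same statements hold with type $1$ in place of type $K$.
\end{theorem}

\begin{proof}
By symmetry it suffices to assume (II). Take $\theta$, $f$ and $\delta$ from Lemma \ref{pair}. Note that $f(e_K)-f(x)$ lies between two positive multiples of $1-x_K$. Since $\iint\rho\,d\Xi_t\,d\Xi_t=1-|p(t)|^2$,
\begin{equation}\label{drift}
\text{the drift of }\Xi_t(f)\text{ is at least }\tfrac\delta2\big(1-|p(t)|^2\big).
\end{equation}

(a) As $f$ is bounded, $1-|p(t)|^2$ is integrable. It is also Lipschitz, so it tends to $0$, and by continuity $p(t)$ converges to a vertex $e_i$. If $i<K$, Lemma \ref{inv} applies with $j=K$ and $\vartheta=\theta(\phi_K-\phi_i)$, which is a contradiction. So $i=K$. The gap $g(t)=f(e_K)-\nu_t(f)$ is comparable to $1-p_K$, and $\dot g\le-\frac\delta2p_K(1-p_K)$. Hence it decays exponentially.

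\medskip
(b) By (\ref{drift}), $E\int_0^\infty(1-|p|^2)dt<\infty$. By (\ref{Rb}) the drift of $p$ is $O(1-|p|^2)$. So $p$ is the sum of a process of integrable variation and an $L^1$-bounded martingale. It therefore converges almost surely, and the limit must be a vertex $e_Y$. Moreover $Ef(e_Y)\ge E\,\Xi_t(f)$ for every $t$.

As $\gamma_2\to0$ the laws of $\Xi$ are tight, since the state space is compact and the drifts and rates of quadratic variation in (\ref{MP}) are bounded. Every limit law is carried by solutions $(\nu_t)$ of the equation with $\gamma_2=0$ and $\nu_0=\Xi_0$. Along a convergent sequence, $\liminf Ef(e_Y)\ge E\nu_t(f)$. By (a) the right side tends to $f(e_K)$ as $t\to\infty$. Hence $P(Y=K)\to1$.

\medskip
(c) Put $w\equiv1$ if $S$ is finite. If $S=\Z^d$, put $w_\xi=e^{-|\xi-a|/\ell}$ with $a\in\Z^d$. Let
\[
M(X)=\sum_\xi w_\xi f(x_\xi),\qquad D(X)=\sum_{\xi,\eta}q(\xi,\eta)w_\xi\,\rho(x_\xi,x_\eta).
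\]
Since $w$ is summable, the martingale problem extends by truncation to smooth functions of $M$. The function $R(x,x')=R_f(x,x')+\gamma_0(f(x')-f(x))$ is $O(\rho)$ and has the same symmetric part as $R_f$. By the symmetry of $q$,
\begin{equation}\label{GM}
G^SM=\frac12\sum_{\xi,\eta}q(\xi,\eta)\Big\{w_\xi\big[R(x_\xi,x_\eta)+R(x_\eta,x_\xi)\big]+(w_\eta-w_\xi)R(x_\eta,x_\xi)\Big\}.
\end{equation}
For $\ell\geq1$ and $q(\xi,\eta)>0$ we have $|w_\eta-w_\xi|\le Cw_\xi/\ell$. So $G^SM\ge\frac\delta4D$ for all large $\ell$, uniformly in $a$. Thus $M(X(t))$ is a bounded submartingale, and $E\int_0^\infty\rho(x_\xi,x_\eta)dt<\infty$ whenever $q(\xi,\eta)>0$. As in (b), each $x_\xi(t)$ converges, and neighbours have the same vertex as their limit. By irreducibility a type $Y$ takes over. In addition, for every $a$,
\begin{equation}\label{sub}
E\big[f(e_Y)\mid\mathcal F_1\big]\ge M(X(1))\Big/\sum_\xi w_\xi .
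\end{equation}

Now let $S=\Z^d$ with i.i.d.\ initial states. We claim that for every $\epsilon>0$ and every cube $A$, almost surely $x_{\xi,K}(1)>1-\epsilon$ on some translate of $A$. Given this, the supremum over $a$ of the right side of (\ref{sub}) is $f(e_K)$, and so $Y=K$.

To prove the claim, choose $r_0>0$ with $P(x_{\xi,K}(0)\ge2r_0)>0$, and assume $\epsilon<r_0$. Condition on $X(0)$. Almost surely there are infinitely many disjoint translates $A_1,A_2,\dots$ of $A$ on which $x_{\xi,K}(0)\ge2r_0$. Let $u:\R\to[0,1]$ be nondecreasing and $C^2$, with $u(s)=0$ for $s\le0$, $u(s)=s^3$ for small $s>0$, and $u(s)=1$ for $s\ge\epsilon/2$. For $0\le t\le1$ put
\[
r_t=(1-t)r_0+t(1-\epsilon),\qquad \chi_\xi(t,X)=e^{\lambda(t-1)}u(x_{\xi,K}-r_t).
\]
The coordinate $r=x_{\xi,K}$ has bounded drift and bounded jump rate, so
\[
(\partial_t+G^S)\chi_\xi\ge e^{\lambda(t-1)}\Big[\frac{\gamma_1}2r(1-r)u''-Cu'+(\lambda-C)u\Big].
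\]
Where the derivatives of $u$ do not vanish, $r\in[r_0,1-\epsilon/2]$. Hence the first term dominates the second when $r-r_t$ is small and positive. For larger $r-r_t$, the value of $u$ is bounded below. So the bracket is nonnegative if $\lambda$ is large.

Each term of $G^S$ changes only one deme. Therefore $G^S$ obeys the product rule on functions of disjoint sets of demes. It follows that $\prod_{k\le n}\big(1-\prod_{\xi\in A_k}\chi_\xi\big)$ is a supermartingale on $[0,1]$ with values in $[0,1]$. It starts at $(1-e^{-\lambda|A|})^n$. At time $1$ it equals $1$ unless $x_{\xi,K}(1)>1-\epsilon$ throughout some $A_k$. Letting $n\to\infty$ proves the claim.

\medskip
(d) We have $\Var_{\Xi_t}(f)\le C(1-|p|^2)$. By (\ref{drift}) and It\^o's formula, $\exp(-\kappa_0\Xi_t(f)/\gamma_2)$ is a supermartingale for $\kappa_0=\delta/C$. Hence
\[
P(Y=1)\le\exp\big(-\kappa_0[\Xi_0(f)-f(e_1)]/\gamma_2\big).
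\]
Since $f(x)-f(e_1)$ is at least a positive multiple of $x_2$, the first bound follows. On $S$, Taylor's formula and $w\le1$ give, for $0<\kappa_1\le1$,
\[
G^Se^{-\kappa_1M}\le e^{-\kappa_1M}\big(-\kappa_1\delta/4+C(1+\gamma_0)\kappa_1^2\big)D ,
\]
with $C$ independent of $S,q,\ell,\gamma_0$. Take $\kappa_1$ to be a small multiple of $1/(1+\gamma_0)$, argue as before, and let $\ell\to\infty$.
\end{proof}

\begin{remark}
For two types on $\Z^d$, part (d) shows that the favoured type takes over with positive probability from any nonzero initial amount, and almost surely from any infinite amount. That the bound does not depend on $q$ is a two level counterpart of Maruyama's invariance principle for subdivided populations \cite{Ma}.
\end{remark}

\begin{corollary}\label{add}
Let $\gamma_2=0$ and $V_2(x)=\phi\cdot x$, where the $\phi_i\ge0$ and the $V_1(i)$ are arbitrary constants. A type can take over only if it maximises the index (\ref{W}) among the types initially present.
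\end{corollary}

\begin{proof}
If $W_j>W_i$, apply Lemma \ref{inv} with a nonzero $\vartheta$ strictly between $2s_1(V_1(i)-V_1(j))/\gamma_1$ and $s_2(\phi_j-\phi_i)/c$.
\end{proof}

In particular, suppose that the cost $-V_1(i)$ is a convex function of $\phi_i$ and that all types are present. Then $\alpha_+=\alpha_{K-1,K}$, so type $K$ cannot take over if the inequality in (II) is reversed. The same holds for type $1$ and (I). Thus both thresholds are sharp for convex costs.

\subsection{The critical value and fixation probabilities}

\begin{theorem}\label{crit}
Consider the linear fitness of Example \ref{lin} with $s_1>0$. Put $\theta=2s_1/\gamma_1$ and $h(x)=e^{\theta\phi\cdot x}$.

\noindent(a) The conclusions of Theorem \ref{main} hold for type $K$ if $s_2>s_2^*$, and for type $1$ if $s_2<s_2^*$.

\noindent(b) Let $s_2=s_2^*$. If $\gamma_2=0$, then $\nu_t(h)$ is constant. For a system on $\Z^d$ with translation invariant law, $Eh(x_\xi(t))$ is constant. In both cases the mean frequency of type $1$, or of type $K$, cannot tend to one unless it starts at one.

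\noindent(c) Let $\gamma_2>0$ or let $S$ be finite. Suppose that at least two types are present, and let $\bar h$ be the initial average of $h$ over the demes. For every $s_2$, almost surely a type $Y$ takes over, and
\[
\operatorname{sign}\big(Ee^{\theta\phi_Y}-\bar h\big)=\operatorname{sign}(s_2-s_2^*).
\]
In particular, for $K=2$, $\phi=(0,1)$ and $s_2=s_2^*$,
\[
P(Y=2)=\frac{\bar h-1}{e^{2s_1/\gamma_1}-1},
\]
whatever the values of $\gamma_2$, $\gamma_0$ and $q$.
\end{theorem}

\begin{proof}
Part (a) is Theorem \ref{main}. For $f=f_\theta=(h-1)/\theta$, the identities (\ref{id1}) and (\ref{id2}) give
\begin{equation}\label{id3}
R_f(x,x')+R_f(x',x)=(s_2-s_2^*)\big(f(x)-f(x')\big)(y-y').
\end{equation}
This proves (b). On $\Z^d$ we use that $(x_0,x_\eta)$ and $(x_{-\eta},x_0)$ have the same law, so that only the symmetric part of $R$ contributes.

For (c) we first prove that a type takes over when $s_2=s_2^*$. As in Theorem \ref{main}, it suffices to show that $1-|p|^2$, respectively $\rho(x_\xi,x_\eta)$ for neighbours, has finite expected time integral.

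If $\gamma_2>0$, then $\Xi_t(f)$ is a bounded martingale, so $E\int_0^\infty\Var_{\Xi_t}(y)dt<\infty$. By (\ref{id1}) and (\ref{id2}), the drift of $\Xi_t(f_{2\theta})$ is at least $C^{-1}\Xi_t(v)-C\Var_{\Xi_t}(y)$. Hence $E\int_0^\infty\Xi_t(v)dt<\infty$, and (\ref{var}) applies.

If $S$ is finite, then $M$ is a bounded martingale by (\ref{GM}), and $G^S(M^2)\ge C^{-1}\sum_\xi\rho(x_\xi,x_\xi)$. Hence $E\int_0^\infty\rho(x_\xi,x_\xi)dt<\infty$. The required bound now follows from
\[
G^S\rho(x_\xi,x_\xi)\ge2c\sum_\eta q(\xi,\eta)\rho(x_\xi,x_\eta)-C\rho(x_\xi,x_\xi).
\]

For general $s_2$, integrating (\ref{id3}) over time shows that $Ee^{\theta\phi_Y}-\bar h$ is $s_2-s_2^*$ times a nonnegative number. If that number were zero, then $\Var_{\Xi_t}(y)$, respectively $(y_\xi-y_\eta)^2$ for distinct neighbours, would vanish identically. At their zeros these processes have drift at least $\gamma_1\Xi_t(v)$, respectively $\gamma_1(v(x_\xi)+v(x_\eta))$, which would then vanish too. By (\ref{var}) and right continuity, only one type would be present at time $0$.
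\end{proof}

\section{Three type systems with mutation}

\begin{theorem}\label{cycle}
There is a system with $K=3$, $\gamma_2=0$, the linear fitness of Example \ref{lin}, and strictly positive mutation rates $m_{ij}$ that depend only on $j$, which has a periodic solution $\nu_t$ with nonconstant mean $p(t)$.
\end{theorem}

Thus the convergence to equilibrium asserted for two types in \cite[Theorem 6(d)]{D} fails for three. We use the parameters
\[
s_1=1,\quad s_2=n,\quad\gamma_1=2/n,\quad0<c<1,\quad m_{ij}=(1-c)\bar p_j ,
\]
where $n$ is large and $\bar p$ is an interior point of $\Delta$. Migration and mutation together then give the drift $b(t)-x$, with $b(t)=cp(t)+(1-c)\bar p$. We reduce the equation to a fixed point problem for $b$, find an unstable mode, and then vary $c$.

\subsection{A dual representation}

For $b\in\Delta$ let
\[
H_b=\frac1n\sum_{i,j}x_i(\delta_{ij}-x_j)\partial_i\partial_j+\sum_ix_i(\phi_i-\phi\cdot x)\partial_i+(b-x)\cdot\nabla .
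\]
Let $A_b$ be the same operator with the sign of the middle term reversed, and let $h=e^{n\phi\cdot x}$. Direct calculation gives
\[
\big(A_b+n\phi\cdot(x-b)\big)(hF)=h\,H_bF .
\]
Suppose that probability measures $\mu_t$ solve the forward equation for $H_{b(t)}$. It follows that $\nu_t=h^{-1}\mu_t/\mu_t(h^{-1})$ solves Kimura's equation, provided that its mean $p(t)$ satisfies $b=cp+(1-c)\bar p$.

For constant $b$, Wright's formula says that $H_b$ is reversible for the density proportional to $h\prod_ix_i^{nb_i-1}$. Let $P_t$ and $\mu$ be the semigroup and the reversible law for $b=\bar p$. The corresponding $\nu$ is the Dirichlet law with parameter $n\bar p$, which is an equilibrium for every $c$.

We use the function-valued dual of Dawson and Greven \cite{DG}. Start from a function $g_m$ of $m$ type variables, all called active.
\begin{itemize}
\item Each pair of active variables is identified at rate $2/n$.
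\item At rate $\phi_3$, an active variable $i$ creates a new active variable $i'$, and the function $G$ becomes $\frac{\phi_i}{\phi_3}G(\dots i\dots)+(1-\frac{\phi_i}{\phi_3})G(\dots i'\dots)$.
\item Each active variable is frozen at rate $1$. A variable frozen at dual time $s$ is integrated against $b(t-s)$.
\end{itemize}
These jumps reproduce the action of $H_b$ on $\langle G,x^{\otimes m}\rangle$, and they do not increase $\|G\|_\infty$.

Let $\tau$ be the time and $J$ the number of jumps until no variable is active. From $m$ active variables the probability of an upward step is $\phi_3/(\phi_3+1+(m-1)/n)$, which decreases to zero. So $J$ is dominated by a sum of $m$ i.i.d.\ variables with an exponential moment. All holding rates are at least one. Hence, for fixed $n$ and some $a>0$,
\begin{equation}\label{mom}
E\,e^{a(J+\tau)}\le C^m .
\end{equation}
For continuous $b:\R\to\Delta$, start the diffusion with generator $H_{b(t)}$ at time $t_0$ and let $t_0\to-\infty$. By duality its laws converge to a solution $\mu_t^b$ of the forward equation, given by
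\begin{equation}\label{dual}
\mu_t^b\big(\langle g_m,x^{\otimes m}\rangle\big)=E\big\langle G_\tau,\;b(t-\tau_1)\otimes\dots\otimes b(t-\tau_M)\big\rangle .
\end{equation}
Here $\tau_1,\dots,\tau_M$ are the freezing times, $M\le J$, and the law of the dual does not depend on $b$.

By (\ref{mom}) we may sum these formulas over the Taylor series of any function $g$ of the form polynomial${}\times h^{-1}$. For such $g$ the function $P_tg$ is smooth. The dual has at most $J$ active variables, and none after time $\tau$, so
\begin{equation}\label{dec}
\|P_tg-\mu(g)\|_\infty+\|\nabla P_tg\|_\infty\le Ce^{-at}.
\end{equation}

Let $U=\{\ve\in\R^3:\sum_i\ve_i=0\}$. Let $\mathbb A$ be the space of $2\pi$-periodic $U$-valued functions, normed by the sum of the moduli of all Fourier coefficients of all components. For small $\ve\in\mathbb A$ and $\omega>0$ take $b(t)=\bar p+\ve(\omega t)$, and define $F_\omega(\ve)$ by
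\[
\mu_t^b(xh^{-1})/\mu_t^b(h^{-1})=\bar p+F_\omega(\ve)(\omega t).
\]
To prove Theorem \ref{cycle} it suffices to find a small nonconstant solution of
\begin{equation}\label{fix}
\ve=cF_\omega(\ve).
\end{equation}
In what follows a hat denotes the Laplace transform, and $\ell_\ve(x)=\sum_j\ve_j\log x_j$ for $\ve\in U$.

\begin{lemma}\label{red}
On a ball of $\mathbb A$ independent of $\omega$, the maps $F_\omega$ are analytic, uniformly bounded, jointly continuous in $(\ve,\omega)$, and commute with translations. Also $F_\omega(0)=0$, and $DF_\omega(0)$ multiplies the $l$th Fourier coefficient by $\hat\cK(\ii l\omega)$, where
\[
\hat\cK(z)=I-z\hat T(z),\qquad T(t)\ve=nE\big[(X_0-\bar p)\,\ell_\ve(X_t)\big]\quad(\ve\in U).
\]
Here $X$ has generator $H_{\bar p}$ and $X_0$ is Dirichlet$(n\bar p)$. The function $\hat\cK$ is analytic for $\operatorname{Re}z>-a$, and $z\hat\cK(z)\to I$ as $z\to\infty$ with $\operatorname{Re}z\ge0$.
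\end{lemma}

\begin{proof}
Absolutely convergent Fourier series form a Banach algebra on which translations are isometric and strongly continuous. The random variable in (\ref{dual}) is a polynomial in $\ve$ majorised by $\|g_m\|_\infty(1+\|\ve\|)^M$. The first assertions therefore follow from (\ref{mom}) and $\mu(h^{-1})>0$.

Let $g=(x-\bar p)h^{-1}/\mu(h^{-1})$, so that $\mu(g)=0$ and $F_\omega(0)=0$. Differentiating $\mu^b_{t-s}(P_sg)$ in $s$ and using (\ref{dec}) gives
\[
\mu_t^b(g)=\int_0^\infty\mu_{t-s}^b\big((b(t-s)-\bar p)\cdot\nabla P_sg\big)\,ds .
\]
So the linearisation is convolution with $\cK(s)\ve=\mu(\ve\cdot\nabla P_sg)$. By (\ref{dec}) for $g$ and $H_{\bar p}g$, both $\cK$ and $\cK'$ are $O(e^{-as})$. Also $\cK(0)=I$. This gives the analyticity of $\hat\cK$ and its behaviour at infinity.

Finally, differentiate the identity $\int(H_bF)\,h\prod_i x_i^{nb_i-1}dx=0$ with respect to $b$. This gives $\mu(\ve\cdot\nabla F)=-n\mu(\ell_\ve H_{\bar p}F)$. By reversibility $T(s)\ve=n\mu(\ell_\ve P_sg)$, so $T$ decays exponentially and $\cK=-T'$. Since $T(0)$ is the derivative in $b$ of the mean of Dirichlet$(nb)$, we have $T(0)=I$.
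\end{proof}

\subsection{An unstable mode}

\begin{lemma}\label{root}
One can choose $\phi$, $\bar p$ and $n$ so that $\det\hat T$ has a zero with positive real part.
\end{lemma}

\begin{proof}
\emph{Step 1: the limit $n\to\infty$.} The first order part of $H_{\bar p}$ generates the flow
\[
\Phi_t(x)=\frac{e^{tQ}x}{\mathbf 1^{\mathsf T}e^{tQ}x},\qquad Q=\diag(\phi)+\bar p\,\mathbf 1^{\mathsf T}.
\]
By the Perron--Frobenius theorem, the first two derivatives of $\Phi_t$ decay exponentially, uniformly on $\Delta$, and $\Phi_t(\bar p)$ stays away from the boundary.

Apply It\^o's formula to $\Phi_{t-s}(X_s)$, and then the Burkholder inequality. Uniformly in $t$, the difference $X_t-\Phi_t(X_0)$ is $O(n^{-1/2})$ in every $L^r$, $r<\infty$, and its conditional mean given $X_0$ is $O(1/n)$. Also $X_0-\bar p$ is $O(n^{-1/2})$ in every such $L^r$. Its covariance is $\Sigma/(n+1)$, where $\Sigma=\diag(\bar p)-\bar p\bar p^{\mathsf T}$.

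For large $n$ we have $H_{\bar p}x_j^{-2}\le C-x_j^{-2}$, so $EX_{t,j}^{-2}$ is bounded uniformly in $t$ and $n$. Using $|\log(x/y)-(x-y)/y|\le(x-y)^2/(xy)$, we obtain, uniformly in $t$,
\[
T(t)\ve=T_\infty(t)\ve+O(n^{-1/2}),\qquad T_\infty(t)\ve:=\Sigma\,\nabla(\ell_\ve\circ\Phi_t)(\bar p).
\]
The function $\ell_\ve\circ\Phi_t$ is homogeneous of degree zero. So the $i$th component of $T_\infty(t)\ve$ is $\sum_j\ve_j\bar p_i(e^{tQ})_{ji}/(e^{tQ}\bar p)_j$. As $e^{tQ}\diag(\bar p)$ is symmetric, this says
\[
T_\infty(t)\ve=\sum_j\ve_j\Phi_t(e_j).
\]
By Hurwitz's theorem it suffices to find an isolated zero of $\det\hat T_\infty$ in $\operatorname{Re}z>0$.

\medskip
\emph{Step 2: choice of parameters.} Let $L$ be large, $\delta=e^{-L}$ and $\phi=(\delta+\delta^3,\,2-\delta,\,3-\delta^3)$. Define $\bar p$ by
\[
1-\sum_i\frac{\bar p_i}{z-\phi_i}=\frac{(z-1)(z-2)(z-3)}{\prod_i(z-\phi_i)} .
\]
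The zeros and poles interlace, so $\bar p_i>0$. Also $\sum_i\bar p_i=6-\sum_i\phi_i=1$. For $k=1,2,3$ the vector $v_k=(\bar p_i/(k-\phi_i))_i$ has sum one and satisfies $Qv_k=kv_k$. Partial fractions give
\[
e_j=\sum_k\Gamma_{kj}v_k,\qquad\Gamma_{kj}=\frac{\prod_{i\ne j}(k-\phi_i)}{\prod_{l\ne k}(k-l)},\qquad
\Gamma\approx\begin{pmatrix}1&-1&-1/2\\ \delta&2&-2\delta\\ \delta^3/2&3\delta^3/2&3/2\end{pmatrix},
\]
where each entry is correct up to a factor $1+O(\delta)$. Hence
\[
\Phi_t(e_j)=\sum_kr_{kj}(t)v_k,\qquad r_{kj}(t)=\Gamma_{kj}e^{kt}\Big/\sum_l\Gamma_{lj}e^{lt}.
\]
Write $O_m$ for a real function bounded by $Ce^{-|t-mL|}$, with $C$ independent of $L$. Then
\begin{align*}
r_{11}&=1_{t<L}+O_1,& r_{12}&=O_0,& r_{13}&=O_0,\\
r_{31}&=1_{t>2L}+O_2,& r_{32}&=1_{t>3L}+O_3,& r_{33}&=1+O_0 .
\end{align*}
In the bases $(e_j-e_2)_{j=1,3}$ and $(v_k-v_2)_{k=1,3}$, the map $T_\infty$ has entries $a_{kj}=r_{kj}-r_{k2}$.

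\medskip
\emph{Step 3: the zero.} Put $z=\zeta/L+w/L^2$ with $\zeta=4\pi\ii/3$, so that $e^{-3\zeta}=1\ne e^{-\zeta}$. As $L\to\infty$, locally uniformly in $w\in\mathbb C$,
\[
\frac{\hat a_{11}}L\to\frac{1-e^{-\zeta}}\zeta,\qquad
\frac{\hat a_{31}}L\to e^{-2\zeta}\,\frac{1-e^{-\zeta}}\zeta,\qquad
\hat a_{33}=\frac{3w}\zeta+\sigma_L+o(1),
\]
\[
\hat a_{13}\to b_0:=\int_0^\infty\Big(\frac1{2e^t-1}-\frac1{3e^{2t}-1}\Big)dt>0 .
\]
Here $\sigma_L$ is the integral of the terms $O_0$ and $O_3$ in $a_{33}$, so it is real and bounded. The determinant divided by $\hat a_{11}$ is therefore
\[
3w/\zeta+\sigma_L-b_0e^{-2\zeta}+o(1).
\]
By Rouch\'e's theorem it has a simple zero $w=\frac\zeta3(b_0e^{-2\zeta}-\sigma_L)+o(1)$. The real part of this zero tends to $2\sqrt3\,\pi b_0/9>0$. We fix $L$ large, and then $n$ large.
\end{proof}

\subsection{Periodic solutions}

The remaining step is a version of the topological Hopf bifurcation argument of Alexander and Yorke \cite{AY}, in the equivariant form due to Ize (see \cite{IV}). It needs no simplicity or nonresonance assumption. We give the details for equation (\ref{fix}).

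\begin{proof}[Proof of Theorem \ref{cycle}]
Fix the parameters of Lemma \ref{root}, and let $\chi(c,z)=\det(I-c\hat\cK(z))$.

\medskip
\emph{Step 1: winding numbers.} Let $Z$ be the set of $(c,\omega)\in[0,1)\times[0,\infty)$ with $\chi(c,\ii\omega)=0$. It has no point with large $\omega$. It has none with $\omega=0$, since $\chi(c,0)=(1-c)^2$. At a point of $Z$, the conjugate matrices $\hat\cK(\pm\ii\omega)$ share the eigenvalue $1/c$. The resultant of their characteristic polynomials is analytic in $\omega\in\R$. It is nonzero for large $\omega$, because $z\hat\cK(z)\to I$. Hence $Z$ is finite.

By Lemma \ref{root} and Hurwitz's theorem, $\chi(c_1,\cdot)$ has a zero in $\operatorname{Re}z>0$ for all $c_1<1$ close to $1$. Choose such a $c_1$ and $0<\omega_-<\omega_+$ so that
\begin{itemize}
\item $Z$ lies in the interior of $\mathcal R=[0,c_1]\times[\omega_-,\omega_+]$;
\item no integer multiple of $\omega_-$ is a frequency occurring in $Z$.
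\end{itemize}
Then every matrix $\Lambda_l=I-c\hat\cK(\ii l\omega)$, $l\ge1$, is invertible on $\partial\mathcal R$. Let $d_l$ be the winding number of $\det\Lambda_l$ along $\partial\mathcal R$. Choose $l_0\ge1$ with $\|\hat\cK(\ii l\omega)\|\le1/2$ for $l>l_0$ and $\omega\ge\omega_-$. Then $d_l=0$ for $l>l_0$.

To compute $d_1$ we may move $\omega_-$ to $0$ and $\omega_+$ to $\infty$. Only the side $c=c_1$ then contributes. By the argument principle and conjugate symmetry, $2|d_1|$ is the number of zeros of $\chi(c_1,\cdot)$ in $\operatorname{Re}z>0$. So $d_1\ne0$. Let $j$ be the largest index with $d_j\ne0$.

\medskip
\emph{Step 2: reduction to finite dimensions.} Write $\ve=v+v'$, where $v$ consists of the Fourier modes $1\le|l|\le l_0$. On the remaining modes $cDF_\omega(0)$ has norm at most $c_1<1$. By Lemma \ref{red} and the contraction principle, the corresponding part of (\ref{fix}) has a unique small solution $v'=O(\|v\|^2)$. It is continuous in $v$ and $(c,\omega)\in\mathcal R$. Identify $v$ with its coefficients $(v_1,\dots,v_{l_0})\in(\mathbb C^2)^{l_0}$. The rest of (\ref{fix}) becomes
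\[
\Psi(v,c,\omega)=(\Lambda_lv_l)_l+O(\|v\|^2)=0 .
\]
The map $\Psi$ commutes with the rotations $v_l\mapsto e^{\ii l\vartheta}v_l$. So it preserves the subspace $V$ fixed by the rotation through $2\pi/j$, which consists of the modes divisible by $j$. The circle acts on $V$ with weights $l/j$. Let $N=\dim_{\mathbb C}V$.

\medskip
\emph{Step 3: existence of a zero.} Fix a small $r>0$. Suppose that $\Psi$ has no zero with $v\in V$, $\|v\|=r$ and $(c,\omega)\in\mathcal R$.

Glue two copies of $\mathcal R$ along their boundaries to form a sphere $S^2$. Let $E_l$ be the rank two complex bundle on $S^2$ with transition matrix $\Lambda_l$. Its first Chern number is $\pm d_l$. Over $\partial\mathcal R$, the linear homotopy from $\Psi$ to $(\Lambda_lv_l)_l$ has no zero, since $r$ is small. Use $\Psi$ on one copy of $\mathcal R$, use $v$ on the other, and insert this homotopy in a collar. We get nowhere vanishing sections of $\bigoplus_{j\mid l,\,l\le l_0}E_l$ which depend equivariantly on $v$.

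Now map $S^{2N-1}$, with its standard circle action, equivariantly to $\{\|v\|=r\}$, by raising each coordinate to the power given by its weight and rescaling. Passing to the quotient gives a nowhere vanishing section of the rank $N$ bundle
\[
\bigoplus_{j\mid l,\ l\le l_0}\mathcal O(l/j)\otimes E_l\qquad\text{over }\mathbb{CP}^{N-1}\times S^2 .
\]
Its top Chern class must therefore vanish. Let $\mathsf x$ and $\mathsf y$ generate $H^2$ of the two factors, so that $\mathsf x^N=\mathsf y^2=0$. Since $d_l=0$ for $l>j$, that class is
\[
(\mathsf x^2\pm d_j\,\mathsf x\mathsf y)\prod_{j\mid l,\ j<l\le l_0}(l/j)^2\mathsf x^2 .
\]
This is a nonzero multiple of $\mathsf x^{N-1}\mathsf y$, a contradiction.

Hence (\ref{fix}) has a solution with $\|v\|=r$, and necessarily $c>0$. For small $r$ the function $b$ takes values in $\Delta$. The resulting solution $\nu_t$ is periodic by (\ref{dual}), and its mean $p(t)=\bar p+\ve(\omega t)/c$ is not constant.
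\end{proof}

\subsection{Open questions}

For additive fitness with an index $W_i$ that is not monotone, Corollary \ref{add} identifies the only types that can take over. We have not proved that one of them does. We have also not determined whether the periodic solutions of Theorem \ref{cycle} are stable. Finally, (\ref{GM}) uses the same symmetric kernel for migration and for deme replacement, and we do not know the critical value when the two kernels differ.

\end{document}
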